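\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\imp}{\supset}
\newcommand{\D}{\Diamond}
\newcommand{\lo}{\mathsf{L}}
\newcommand{\Mb}{\mathsf{M}_\Box}\newcommand{\Md}{\mathsf{M}_\D}
\newcommand{\Cb}{\mathsf{C}_\Box}\newcommand{\Cd}{\mathsf{C}_\D}
\newcommand{\Nb}{\mathsf{N}_\Box}\newcommand{\Nd}{\mathsf{N}_\D}
\newcommand{\Kb}{\mathsf{K}_\Box}\newcommand{\Kd}{\mathsf{K}_\D}
\newcommand{\wa}{\mathsf{weak_a}}\newcommand{\wb}{\mathsf{weak_b}}
\newcommand{\ngt}{\mathsf{neg}}\newcommand{\str}{\mathsf{str}}
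\newcommand{\CK}{\mathsf{CK}}\newcommand{\CCDL}{\mathsf{CCDL^p}}
\newcommand{\IK}{\mathsf{IK}}\newcommand{\FIK}{\mathsf{FIK}}
\newcommand{\IPL}{\mathsf{IPL}}
\newcommand{\nb}{\mathcal N_\Box}\newcommand{\nd}{\mathcal N_\D}
\newcommand{\M}{\mathcal M}\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathfrak F}
\newcommand{\Up}{\mathrm{Up}}\newcommand{\Sub}{\mathrm{Sub}_0}
\newcommand{\Br}{\mathit{Br}}
\newcommand{\PS}{\textsc{PSpace}}
\newcommand{\NE}{\textsc{NExpTime}}
\newcommand{\coNE}{\textsc{coNExpTime}}

\title{Intuitionistic non-normal modal logics:\\ Small models and exact complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a family of logics that contains the intuitionistic non-normal modal logics of Dalmonte, Grellois and Olivetti and also allows the axioms $\Kd$ and $\Cd$. In each of them, every non-theorem of length $n$ has a neighbourhood countermodel with $2^{O(n)}$ worlds, and this bound is optimal. In particular, we obtain the finite model property for the six systems for which it was left open. We then determine the complexity of every logic in the family: it is \coNE-complete if it has both $\Kd$ and $\Cd$, and \PS-complete otherwise. The same method shows that the logic $\FIK$ is \coNE-complete, which improves the recent \textsc{ExpSpace} upper bound, and that Fischer Servi's $\IK$ is \coNE-hard.
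\end{abstract}

\section{Introduction}

Over intuitionistic logic, necessity and possibility are independent operators, and a single classical modal logic splits into many systems. The counterparts of $\mathsf K$ range from Constructive $\mathsf K$ ($\CK$, Bellin \emph{et al.}~\cite{Bellin}) and the propositional fragment $\CCDL$ of Wijesekera's logic \cite{Wij} to Fischer Servi's $\IK$ (see Simpson \cite{Simpson}). One point on which they disagree is the axiom
\[(\Cd)\qquad \D(A\lor B)\imp\D A\lor\D B,\]
which $\IK$ accepts and the constructive systems reject.

Dalmonte, Grellois and Olivetti \cite{DGO} carried this analysis below $\mathsf K$. They introduced 12 monomodal and 24 bimodal logics, all without $\Cd$, and provided them with sequent calculi and a neighbourhood semantics. Their main results are decidability, completeness, and the finite model property for 30 of the 36 logics. The exceptions are the logic $\mathsf{IE_2}$ and its five non-monotonic extensions. They give no complexity bound, and list such bounds, together with a semantics for $\Cd$, among the open problems.

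Later work has concentrated on the monotonic systems. $\CK$ is known to be \PS-complete (Mendler and Scheele \cite{MS}), and $\CK$ and $\CCDL$ have terminating calculi that produce countermodels (Dalmonte \emph{et al.}~\cite{DGO21}). Further monotonic logics are studied by Dalmonte \cite{Dal22} and by Dalmonte and de Groot \cite{DdG}. Over $\CK$, axiom $\Cd$ has a relational semantics (de Groot \emph{et al.}~\cite{GSC}), but its computational cost is less well understood. For the logic $\FIK$ of Balbiani \emph{et al.}~\cite{BGGO}, which contains $\Cd$ and lies between $\CCDL$ and $\IK$, the best upper bound known to us is the \textsc{ExpSpace} bound of Gao and Olivetti \cite{GO}.

We consider a family $\F$ in which the axioms of \cite{DGO} can be combined with one another and with $\Cd$. It contains the logics of that paper, as well as $\CK$ and $\CCDL$. Our results are the following (Theorems \ref{main} and \ref{fik}).
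\begin{itemize}
\item \textbf{Small models.} In every logic of $\F$, a non-theorem of length $n$ has a countermodel with $2^{O(n)}$ worlds, and $2^{\Omega(n)}$ worlds may be needed.
\item \textbf{A complexity dichotomy.} A logic of $\F$ is \coNE-complete if it has both $\Cd$ and the axiom $\Kd$, that is $\Box(A\imp B)\land\D A\imp\D B$. All other logics of $\F$ are \PS-complete.
\item \textbf{Beyond the family.} $\FIK$ is \coNE-complete, and $\IK$ is \coNE-hard.
\end{itemize}
So neither $\Cd$ nor $\Kd$ makes the decision problem harder than that of intuitionistic logic, but together they do, unless $\PS=\NE$. Along the way we give a neighbourhood condition for $\Cd$. We also find that the calculi of \cite{DGO} for three of the logics are stronger than the corresponding Hilbert systems (Remark \ref{gap}), so that the decidability of these systems needs a new proof, which we supply.

The proofs use several known ideas. We treat the modal axioms as constraints on a single world, as is usual for classical non-iterative logics (Lewis \cite{Lewis}, Schr\"oder and Pattinson \cite{SP}). The \PS{} procedure is in the style of Ladner \cite{Ladner}, and its correctness rests on Aczel's slash \cite{Aczel}. What we add is a notion of state that records, in linearly many bits, all the choices that $\Cd$ forces under nested diamonds. When $\Kd$ and $\Cd$ are both present we build models level by level, in the spirit of Grefe \cite{Grefe}, and select maximal points as in Fine \cite{Fine} (see Fern\'andez-Duque \cite{FD} for a recent intuitionistic use of this method). A minimal cover argument keeps the exponent linear. The \coNE{} lower bound is inspired by those of Marx \cite{Marx} for products of classical modal logics.

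\section{The logics and their semantics}

\subsection{Hilbert systems}

Formulas are built from variables and $\bot$ by $\land,\lor,\imp,\Box,\D$. We write $\neg A$ for $A\imp\bot$, and $\top$ for $\neg\bot$. The \emph{length} $|A|$ is the number of nodes of the syntax tree of $A$. Inputs to algorithms are written out as strings.

All our logics extend intuitionistic propositional logic ($\IPL$) with the rules $\mathsf E_\Box$ and $\mathsf E_\D$: from $A\imp B$ and $B\imp A$, infer $\Box A\imp\Box B$ and $\D A\imp\D B$ respectively. The further principles are listed in Figure \ref{fig}, whose last column is explained below.

\begin{figure}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
\multicolumn{2}{|l|}{} & \emph{Closure conditions}\\
\hline
$\Mb$ & $\Box(A\land B)\imp\Box A$ & $P$ is upward closed\\
$\Md$ & $\D A\imp\D(A\lor B)$ & $Q$ is upward closed\\
$\Cb$ & $\Box A\land\Box B\imp\Box(A\land B)$ & if $a,b\in P$, then $a\land b\in P$\\
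$\Cd$ & $\D(A\lor B)\imp\D A\lor\D B$ & if $a\lor b\in Q$, then $a\in Q$ or $b\in Q$\\
$\Nb$ & $\Box\top$ & $1\in P$\\
$\Kd$ & $\Box(A\imp B)\land\D A\imp\D B$ & if $a\in P$ and $b\in Q$, then $a\land b\in Q$\\
\hline
\multicolumn{2}{|l|}{} & \emph{Consistency conditions}\\
\hline
$\Nd$ & $\neg\D\bot$ & $0\notin Q$\\
$\wa$ & $\neg(\Box\top\land\D\bot)$ & $1\notin P$ or $0\notin Q$\\
$\wb$ & $\neg(\Box\bot\land\D\top)$ & $0\notin P$ or $1\notin Q$\\
$\ngt$ & $\neg(\Box A\land\D\neg A)$ and $\neg(\Box\neg A\land\D A)$ & if $a\in P$ and $b\in Q$, then $b\neq\neg a$ and $a\neq\neg b$\\
$\str$ & from $\neg(A\land B)$ infer $\neg(\Box A\land\D B)$ & if $a\in P$ and $b\in Q$, then $a\land b\neq0$\\
\hline
\end{tabular}
\caption{\label{fig}Modal principles and the corresponding conditions.}
\end{figure}

\begin{definition}
The family $\F$ consists of the logics obtained by adding to $\IPL+\mathsf E_\Box+\mathsf E_\D$ any set of principles from Figure \ref{fig}, provided that $\Kd$ is chosen only together with $\Mb$ and $\Md$. A logic \emph{has} a principle if that principle is among the chosen ones.
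\end{definition}

The bimodal logics of \cite{DGO} are $\mathsf{IE_1}$ (with $\wa$ and $\wb$), $\mathsf{IE_2}$ (with $\ngt$), $\mathsf{IE_3}$ (with $\str$) and $\mathsf{IM}$ (with $\Mb,\Md,\str$), each possibly extended with $\Cb$ and with one of $\Nd,\Nb$. The logic $\CK$ has $\Mb,\Md,\Cb,\Nb,\Kd$, and $\CCDL$ has $\Nd$ in addition. The monomodal logics of \cite{DGO} are the $\D$-free and $\Box$-free fragments of members of $\F$ that have no principle involving both modalities, and have both or neither of $\Mb,\Md$. To see this, replace every $\D$-formula in a derivation by $\bot$, or every $\Box$-formula by $\top$.

Let $\lo\in\F$. We write $\A$ for its Lindenbaum algebra, which is a Heyting algebra, and use formulas to denote their classes in $\A$. A \emph{theory} is a set of formulas that contains the theorems and is closed under modus ponens, that is, a filter of $\A$. Prime theories are consistent by definition. The inconsistent theory is denoted by $*$.

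Let $\Sub(A)$ be the set of subformulas of $A$ that have an occurrence outside the scope of all modalities. For instance, $\Sub(p\land\Box q)=\{p\land\Box q,\,p,\,\Box q\}$. A finite set $\Sigma$ is \emph{closed} if $\Sub(A)\subseteq\Sigma$ for all $A\in\Sigma$.

Throughout, $\varphi$ is a formula of length $n$ and modal depth $d$. For $k\le d$, the set $\Theta_k$ consists of $\bot$, $\top$ and the formulas that have an occurrence in $\varphi$ within the scope of exactly $k$ modalities. Each $\Theta_k$ is closed. If $\Box A$ or $\D A$ is in $\Theta_k$, then $k<d$ and $A\in\Theta_{k+1}$. Moreover,
\begin{equation}\label{count}
\sum_{k\le d}|\Theta_k|\le 3n\qquad\text{and}\qquad\sum_{\D B\in\Theta_k}|B|\le n .
\end{equation}

\subsection{Neighbourhood semantics}

\begin{definition}
An \emph{$\lo$-pair} on a Heyting algebra $H$ is a pair $(P,Q)$ of subsets of $H$ that satisfies the conditions in Figure \ref{fig} for all the principles that $\lo$ has.
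\end{definition}

Three facts are immediate from the table. For a prime theory $x$, the sets
\[P_x=\{A\mid\Box A\in x\},\qquad Q_x=\{B\mid\D B\in x\}\]
form an $\lo$-pair on $\A$. The inverse image of an $\lo$-pair under a Heyting homomorphism is an $\lo$-pair. Finally, the consistency conditions are preserved when $P$ and $Q$ shrink.

\begin{definition}
An \emph{$\lo$-model} consists of a poset $(W,\preceq)$, a hereditary valuation, and an $\lo$-pair $(P_w,Q_w)$ on the algebra $\Up(W)$ of upsets for each $w\in W$, such that $w\preceq v$ implies $P_w\subseteq P_v$ and $Q_w\subseteq Q_v$. The propositional connectives are interpreted as in Kripke models. Writing $[A]$ for the set of worlds forcing $A$, we put
\[w\Vdash\Box A\ \text{ iff }\ [A]\in P_w,\qquad\qquad w\Vdash\D A\ \text{ iff }\ [A]\in Q_w .\]
For convenience we allow $W$ to be empty.
\end{definition}

Truth sets are upsets, and the conditions make every modal axiom true at every world and every modal rule preserve validity. Hence $\lo$ is sound for $\lo$-models.

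The coupled intuitionistic neighbourhood models (CINMs) of \cite{DGO} differ in that neighbourhoods are arbitrary sets of worlds. A CINM has a function $\nb$ that increases along $\preceq$ and a function $\nd$ that decreases. A world $w$ forces $\Box A$ iff $[A]\in\nb(w)$, and forces $\D A$ iff $W\setminus[A]\notin\nd(w)$. Axioms $\Mb,\Md,\Cb,\Nb,\Nd$ require the relevant function to be closed under supersets, to be closed under intersections, or to contain $W$. Let $-\alpha$ be the largest upset disjoint from $\alpha$. The remaining conditions are these, at each world:
\begin{itemize}
\item for $\wa$ with $\wb$, and for $\CCDL$: $\nb\subseteq\nd$;
\item for $\ngt$: $\alpha\in\nb$ implies $W\setminus-\alpha\in\nd$, and $-\alpha\in\nb$ implies $W\setminus\alpha\in\nd$;
\item for $\str$: $\alpha\in\nb$ and $\alpha\subseteq\beta$ imply $\beta\in\nd$;
\item for $\Kd$: $\alpha\in\nb$ and $\beta\in\nd$ imply $\alpha\cap\beta\in\nd$.
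\end{itemize}
We add a condition for $\Cd$, which clearly validates it:
\begin{itemize}
\item if $\alpha,\beta\in\nd$ are \emph{downward closed}, then $\alpha\cap\beta\in\nd$.
\end{itemize}
The restriction to downward closed sets matters. Without it, the conditions for $\mathsf{IM}+\Cd$ would imply the one for $\Kd$. But $\Kd$ is not derivable in $\mathsf{IM}+\Cd$: take a two-element chain $W$, with $P_w$ the set of non-empty upsets and $Q_w=\{W\}$.

\begin{proposition}\label{cinm}
Let $\lo$ be $\CK$, $\CCDL$ or one of the 36 logics of \cite{DGO}, possibly extended with $\Cd$. A formula refuted in an $\lo$-model with $N$ worlds is refuted in a CINM for $\lo$ with $N+1$ worlds.
\end{proposition}
\begin{proof}
The monomodal logics are treated as fragments, so we may assume that $\lo$ has both or neither of $\Mb,\Md$. Add a least world $r$ forcing no variable, and call the new set of worlds $W$. Replace each old pair by its inverse image under $a\mapsto a\setminus\{r\}$. Give $r$ the pair $(\{W\},\emptyset)$ if $\lo$ has $\Nb$, and $(\emptyset,\emptyset)$ otherwise. This is an $\lo$-model, and the old worlds force the same formulas as before.

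In the non-monotonic case put $\nb(w)=P_w$ and $\nd(w)=\{\alpha\mid W\setminus\alpha\notin Q_w\}$. Forcing is unchanged. If $\alpha\in\nb(w)\setminus\nd(w)$, then $\alpha$ and its complement are both upsets, so $\alpha$ is $W$ or $\emptyset$. This is excluded by $\wa$ and $\wb$. The other conditions restate those of Figure \ref{fig}, since $P_w$ and $Q_w$ contain only upsets.

In the monotonic case let $\nb(w)$ consist of the supersets of members of $P_w$, and put $\nd(w)=\{\alpha\mid-\alpha\notin Q_w\}$. Both are closed under supersets. Since $-\alpha=W\setminus\alpha$ for downward closed $\alpha$, forcing is unchanged and the conditions for $\Nd$ and $\Cd$ transfer. So do those for $\Nb$ and $\Cb$. Now let $a\in P_w$ and $a\subseteq\alpha$. Then $a\cap-\alpha=\emptyset$, so $\alpha\in\nd(w)$ if $\lo$ has $\str$, or has $\Kd$ and $\Nd$. Also $a\cap-(\alpha\cap\beta)\subseteq-\beta$ for every $\beta$. Hence, if $\lo$ has $\Kd$, then $\alpha\cap\beta\notin\nd(w)$ implies $\beta\notin\nd(w)$.
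\end{proof}

\subsection{Two constructions}

The first construction produces pairs from finite data. An \emph{interpretation} is a map $[\cdot]$ from formulas to a Heyting algebra $H$ that preserves $\bot,\land,\lor,\imp$. The examples we need are the canonical map to $\A$ and the truth set map of a model.

\begin{definition}
Fix an interpretation in $H$. Let $\Pi$ be a finite set of formulas, and let $(B_j,\tau_j)_{j\in J}$ be a finite family in which $\tau_j$ is a filter of $H$, possibly $H$ itself, containing $[B_j]$. A set $I\subseteq\Pi$ is \emph{allowed} if $|I|=1$, or $|I|>1$ and $\lo$ has $\Cb$, or $I=\emptyset$ and $\lo$ has $\Nb$. The \emph{generated pair} $(P,Q)$ is given by:
\begin{itemize}
\item $a\in P$ iff for some allowed $I$, either $[\bigwedge I]=a$, or $[\bigwedge I]\le a$ and $\lo$ has $\Mb$;
\item $b\in Q$ iff for some $j$ we have $b\in\tau_j$, and either $b\le[B_j]$ or $\lo$ has $\Md$.
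\end{itemize}
\end{definition}

\begin{lemma}\label{gen}
Suppose that each $\tau_j$ is prime or equal to $H$ if $\lo$ has $\Cd$, and that each $\tau_j$ contains $[A]$ for all $A\in\Pi$ if $\lo$ has $\Kd$. Then the generated pair satisfies the closure conditions of $\lo$.
\end{lemma}
\begin{proof}
The conditions for $\Mb,\Md,\Cb,\Nb$ hold by construction. For $\Cd$, if $a\lor b\in\tau_j$, then $a$ or $b$ is in $\tau_j$, and both are below $[B_j]$ if $a\lor b$ is. For $\Kd$, note that $P\subseteq\tau_j$.
\end{proof}

The second construction adds a new level to a model.

\begin{lemma}\label{stack}
Let $\M$ be an $\lo$-model on $W$. Let $U$ be a poset with a hereditary valuation, and let $(P_u,Q_u)_{u\in U}$ be an increasing family of $\lo$-pairs on $\Up(W)$. Then there is an $\lo$-model on the disjoint union of $U$ and $W$ in which the worlds of $W$ force the same formulas as in $\M$, and for $u\in U$,
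\[u\Vdash\Box A\ \text{ iff }\ [A]_\M\in P_u,\qquad\qquad u\Vdash\D A\ \text{ iff }\ [A]_\M\in Q_u .\]
\end{lemma}
\begin{proof}
Replace all pairs, old and new, by their inverse images under the Heyting homomorphism $a\mapsto a\cap W$.
\end{proof}

\subsection{Lower bounds inherited from intuitionistic logic}

We use the following branching formula, a variant of one due to Zakharyaschev and Popov (see \cite[Ch.~18]{CZ}):
\[\Br_m=\bigwedge_{i=1}^m\Big(\big((u_i\imp q_i)\lor(\neg u_i\imp q_i)\big)\imp q_{i-1}\Big).\]

\begin{lemma}\label{branch}
(a) Suppose that a world of a Kripke model forces $\Br_m$ but not $q_0$. Then for every $\varepsilon\in\{0,1\}^m$ it has a successor that does not force $q_m$, forces $u_i$ whenever $\varepsilon_i=1$, and forces $\neg u_i$ whenever $\varepsilon_i=0$.

(b) Order the binary words $w$ of length at most $m$ by extension. Let $w\Vdash u_i$ iff $|w|\ge i$ and $w_i=1$, and let $w\Vdash q_i$ iff $|w|>i$. Then the empty word forces $\Br_m$ but not $q_0$.
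\end{lemma}
\begin{proof}
(a) A world that forces $\Br_m$ but not $q_{i-1}$ forces neither $u_i\imp q_i$ nor $\neg u_i\imp q_i$. Apply this for $i=1,\dots,m$. (b) If $|w|\ge i$, then $w\Vdash q_{i-1}$. If $|w|<i$, then extensions of $w$ of length $i$ refute both implications.
\end{proof}

\begin{proposition}\label{low}
Every $\lo\in\F$ is \PS-hard, and has non-theorems of length $O(m)$ all of whose countermodels have at least $2^m$ worlds.
\end{proposition}
\begin{proof}
Any Kripke model becomes an $\lo$-model if every world is given the pair $(\Up(W),\emptyset)$. So $\lo$ is conservative over $\IPL$, which is \PS-hard (Statman \cite{Statman}). For the second claim, apply Lemma \ref{branch} to $\Br_m\imp q_0$.
\end{proof}

\section{Logics that lack $\Kd$ or $\Cd$}\label{tame}

In this section $\lo\in\F$ does not have both $\Kd$ and $\Cd$. Sets of subformulas alone do not carry enough information in the presence of $\Cd$. For instance, $\Cd$ and $\str$ derive $\D(p\lor q)\imp\neg\Box\neg p\lor\neg\Box\neg q$. A world forcing $\D(p\lor q)$ must choose a disjunct, and all its successors must respect that choice. Our states will record such choices.

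\subsection{Test formulas}

Let $\Theta$ be a finite set of formulas containing $\bot$ and $\top$. The \emph{test formulas} over $\Theta$ are
\[G\imp C,\qquad C\imp G,\qquad\neg G\imp C,\qquad\neg(C\land\neg G)\imp G,\]
where $C\in\Theta$ and $G=\bigwedge I$ for some $I\subseteq\Theta$. Conjunctions are taken in a fixed order, and $\bigwedge\emptyset=\top$. There are $2^{O(|\Theta|)}$ test formulas.

\begin{lemma}\label{tests}
Let $(P,Q)$ be generated by $\Pi\subseteq\Theta$ and $(B_j,\tau_j)_{j\in J}$, with all $B_j\in\Theta$. Consider the following questions:
\begin{itemize}
\item[(i)] Is $[E]=1$, for $E$ a test formula over $\Theta$?
\item[(ii)] Is $[E]\in\tau_j$, for $E\in\Theta$ or $E=\neg\bigwedge I$ with $I\subseteq\Theta$?
\end{itemize}
Their answers determine, independently of $H$ and of the interpretation, which $C\in\Theta$ have $[C]\in P$, which have $[C]\in Q$, and whether the consistency conditions of $\lo$ hold. Given an oracle for the questions, all this can be computed in polynomial space.
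\end{lemma}
\begin{proof}
For membership in $P$ and $Q$ this is clear from the definition. It follows for $\Nd,\wa,\wb$, since $\bot,\top\in\Theta$. Below, $a$ ranges over the elements $[\bigwedge I]$ with $I$ allowed, and $b_j=[B_j]$.

The condition for $\str$ fails iff $\neg a\in\tau_j$ for some $a$ and $j$. Indeed, if $b\in\tau_j$ is disjoint from an element above $a$, then $b\le\neg a$. Conversely, if $\neg a\in\tau_j$, then $b_j\land\neg a$ is in $Q$ and is disjoint from $a$.

If $P$ or $Q$ is upward closed, the conditions for $\ngt$ and $\str$ are equivalent, because disjoint elements lie below each other's negations. So suppose that $\lo$ has neither $\Mb$ nor $\Md$. We claim that the condition for $\ngt$ fails iff for some $a$ and $j$,
\[\neg a\in\tau_j,\qquad\text{and}\qquad\neg a\le b_j\ \text{ or }\ \neg(b_j\land\neg a)\le a .\]
Let $b\in\tau_j$ and $b\le b_j$. If $b=\neg a$, the first alternative holds. If $a=\neg b$, then $b\le b_j\land\neg a$, so $\neg a\in\tau_j$ and $\neg(b_j\land\neg a)\le\neg b=a$. Conversely, if $\neg a\in\tau_j$, then $b=b_j\land\neg a$ is in $Q$. The first alternative gives $b=\neg a$, and the second gives $\neg b=a$.

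All these criteria can be checked by running through the sets $I$ one at a time.
\end{proof}

\subsection{States}

The next two definitions are made simultaneously, by recursion on the modal depth of $\Sigma$.

\begin{definition}
Let $\Sigma$ be closed. A \emph{$\Sigma$-state} is a pair $s=(\Gamma,\sigma)$ with $\Gamma\subseteq\Sigma$. We say that $s$ \emph{contains} the members of $\Gamma$. If $\lo$ lacks $\Cd$, then $\sigma$ is empty. If $\lo$ has $\Cd$, then $\sigma$ assigns to each $B$ with $\D B\in\Gamma$ either $*$ or a good $\Sub(B)$-state containing $B$.

Let $\Pi_s=\{A\mid\Box A\in\Gamma\}$. For $\D B\in\Gamma$, define the theory $\tau_B$ as follows:
\begin{itemize}
\item if $\lo$ has $\Cd$, it is $T_{\sigma(B)}$, where $T_*=*$;
\item if $\lo$ has $\Kd$, it is generated by $\Pi_s\cup\{B\}$;
\item otherwise it is generated by $B$.
\end{itemize}
Let $(P_s,Q_s)$ be the pair on $\A$ generated by $\Pi_s$ and the $(B,\tau_B)$. Let $T_s$ be the theory generated by $\Gamma\cup\{\D C\mid C\in Q_s\}$.

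A $\Sigma'$-state $s'=(\Gamma',\sigma')$ \emph{extends} $s$, written $s\preceq s'$, if $\Sigma\subseteq\Sigma'$, $\Gamma\subseteq\Gamma'$ and $\sigma\subseteq\sigma'$.
\end{definition}

If $s\preceq s'$, then $P_s\subseteq P_{s'}$, $Q_s\subseteq Q_{s'}$ and $T_s\subseteq T_{s'}$. The theory of the empty state, for which $\Sigma=\emptyset$, is the set of theorems of $\lo$.

\begin{definition}
A $\Sigma$-state $s=(\Gamma,\sigma)$ is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] $\bot\notin\Gamma$. A conjunction in $\Sigma$ belongs to $\Gamma$ iff both conjuncts do, and a disjunction in $\Sigma$ belongs to $\Gamma$ iff some disjunct does.
\item[(G2)] Let $A\imp B\in\Sigma$. If $A\in\Gamma$, then $A\imp B\in\Gamma$ iff $B\in\Gamma$. If $A\notin\Gamma$ and $A\imp B\notin\Gamma$, then some good $\Sigma$-state extending $s$ contains $A$ and not $B$.
\item[(G3)] $(P_s,Q_s)$ is an $\lo$-pair. Moreover, $A\notin P_s$ whenever $\Box A\in\Sigma\setminus\Gamma$, and $B\notin Q_s$ whenever $\D B\in\Sigma\setminus\Gamma$.
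\end{itemize}
Clause (G2) is an inner recursion on $|\Sigma\setminus\Gamma|$.
\end{definition}

\begin{lemma}\label{slash}
If $s=(\Gamma,\sigma)$ is a good $\Sigma$-state, then $T_s$ is prime and $T_s\cap\Sigma=\Gamma$.
\end{lemma}
\begin{proof}
We use induction on $|\Sigma\setminus\Gamma|$. Define a set $S$ of formulas by recursion. A variable is in $S$ iff it is in $\Gamma$, and $\bot\notin S$. Conjunction and disjunction are treated classically. Further,
\begin{align*}
A\imp B\in S&\quad\text{iff}\quad A\imp B\in T_s,\text{ and }A\in S\text{ implies }B\in S;\\
\Box A\in S&\quad\text{iff}\quad A\in P_s;\\
\D B\in S&\quad\text{iff}\quad B\in Q_s.
\end{align*}
If $A\in P_s$, then $\Box A$ is derivable from the $\Box$-formulas of $\Gamma$. Hence $S\subseteq T_s$, by induction on formulas.

Next we show that $S\cap\Sigma=\Gamma$, again by induction on formulas. All cases except implication follow from (G1), (G3) and the definition of the generated pair. Let $A\imp B\in\Sigma$. If $A\in\Gamma$, then $A\in S$, so $A\imp B\in S$ iff $B\in S$, and (G2) applies. If $A\notin\Gamma$, then $A\notin S$, so $A\imp B\in S$ iff $A\imp B\in T_s$. This holds when $A\imp B\in\Gamma$. Otherwise (G2) gives a good state $s'\succeq s$. By the main inductive hypothesis, $T_{s'}$ contains $A$ and not $B$. Since $T_s\subseteq T_{s'}$, we get $A\imp B\notin T_s$.

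Finally, $S$ is closed under modus ponens and contains every theorem. For the axioms of $\IPL$ this is the usual verification for the slash \cite{Aczel}, which uses only that $T_s$ is a theory including $S$. Now take a modal axiom, or the conclusion of a modal rule whose premisses are theorems. Apart from $\Box\top$, it is an implication from a conjunction of modal formulas to a possibly empty disjunction of modal formulas. It belongs to $T_s$, so it belongs to $S$ because $(P_s,Q_s)$ is an $\lo$-pair on $\A$. The same reason applies to $\Box\top$.

Thus $S$ is a theory containing the generators of $T_s$. Therefore $S=T_s$, and $S$ is prime by its definition.
\end{proof}

\begin{lemma}\label{extend}
Let $s$ be a $\Sigma_0$-state, let $\Sigma\supseteq\Sigma_0$ be closed, and let $x\supseteq T_s$ be a prime theory. Then there is a good $\Sigma$-state $s'=(x\cap\Sigma,\sigma')$ with $s\preceq s'$ and $T_{s'}\subseteq x$.
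\end{lemma}
\begin{proof}
We use induction on the modal depth of $\Sigma$, with a subinduction on $|\Sigma\setminus x|$. We first define $\sigma'$ so that $Q_{s'}\subseteq Q_x$. If $\lo$ lacks $\Cd$, there is nothing to define, and the inclusion follows from the closure conditions of $(P_x,Q_x)$.

Suppose that $\lo$ has $\Cd$. We keep the values of $\sigma$. They contribute only elements of $Q_s$, and $Q_s\subseteq Q_x$ because $T_s\subseteq x$. For any other $B$ with $\D B\in x\cap\Sigma$, let
\[F=\{C\in\A\mid C\notin Q_x,\text{ and }C\le B\text{ or $\lo$ has }\Md\}.\]
If $F$ is empty, put $\sigma'(B)=*$. Otherwise, observe that $F$ is closed under $\lor$ by $\Cd$, and that no member of $F$ is above $B$, since $B\in Q_x$. So there is a prime theory $y$ containing $B$ and disjoint from $F$. Applying the inductive hypothesis to the empty state, choose for $\sigma'(B)$ a good $\Sub(B)$-state that contains $B$ and whose theory is included in $y$. In both cases $\tau_B\cap F=\emptyset$, which says that $B$ contributes only elements of $Q_x$.

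We now have $Q_{s'}\subseteq Q_x$, hence $T_{s'}\subseteq x$. Also $P_{s'}\subseteq P_x$. So $(P_{s'},Q_{s'})$ inherits the consistency conditions and the second part of (G3) from $x$. It satisfies the closure conditions by Lemmas \ref{gen} and \ref{slash}. Condition (G1) and the first part of (G2) hold because $x$ is a prime theory. For the second part, let $A\imp B\in\Sigma$ with $A,\,A\imp B\notin x$. Take a prime theory $x'\supseteq x$ containing $A$ and not $B$, and apply the subinductive hypothesis to $s'$ and $x'$.
\end{proof}

\begin{corollary}\label{entail}
Let $s$ be a $\Sigma_0$-state, let $\Sigma\supseteq\Sigma_0$ be closed, and let $E\in\Sigma$. Then $E\in T_s$ iff every good $\Sigma$-state extending $s$ contains $E$. In particular, $E$ is a theorem iff every good $\Sigma$-state contains it.
\end{corollary}
\begin{proof}
From left to right use Lemma \ref{slash}. If $E\notin T_s$, apply Lemma \ref{extend} to a prime theory that includes $T_s$ and omits $E$.
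\end{proof}

\subsection{Decision procedure}

For a test formula $E$ over $\Theta_k$, put $\Theta_k^E=\Theta_k\cup\Sub(E)$. Call a closed subset of some $\Theta_k^E$ a \emph{$k$-set}. A $k$-set has $O(n)$ elements, and its modal formulas belong to $\Theta_k$.

\begin{lemma}\label{bits}
If $\Sigma$ is a $k$-set, then $\Sigma$-states can be coded with $O(n)$ bits.
\end{lemma}
\begin{proof}
By induction on $B$, a value $\sigma(B)$ needs at most $2|B|$ bits. One bit says whether it is $*$, and one bit for each member of $\Sub(B)$ gives its first component. The remaining bits code the values for the formulas $B'$ with $\D B'\in\Sub(B)$, and these $B'$ occupy disjoint parts of $B$ inside the scope of modalities. Now use (\ref{count}).
\end{proof}

\begin{theorem}\label{pspace}
$\lo$ is in \PS.
\end{theorem}
\begin{proof}
We describe a recursive procedure that decides, for a $k$-set $\Sigma$, whether a string codes a good $\Sigma$-state $(\Gamma,\sigma)$. It first checks each value $\sigma(B)\ne*$ by a call for the $(k+1)$-set $\Sub(B)$. It checks (G1) directly. It checks (G2) by running through the possible extensions, with calls for the same $\Sigma$ and a strictly larger $\Gamma$.

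For (G3), the closure conditions hold by Lemmas \ref{gen} and \ref{slash}. If $k=d$, there are no modal formulas in $\Sigma$ and nothing more to check. Otherwise Lemma \ref{tests} reduces the rest to questions (i) and (ii) over $\Theta_{k+1}$. A question (i) asks whether a test formula is a theorem. If $\lo$ lacks $\Cd$, so does a question (ii). Indeed, if $\tau_B$ is generated by $I_0\subseteq\Theta_{k+1}$, then
\begin{equation}\label{principal}
C\in\tau_B\ \text{ iff }\ \vdash\textstyle\bigwedge I_0\imp C,\qquad\quad\neg\bigwedge I\in\tau_B\ \text{ iff }\ \vdash\bigwedge(I\cup I_0)\imp\bot .
\end{equation}
If $\lo$ has $\Cd$, a question (ii) asks whether a formula belongs to $T_{\sigma(B)}$, which is trivial when $\sigma(B)=*$. By Corollary \ref{entail}, each remaining question is answered by running through the states over one set $\Theta_{k+1}^E$.

There are $O(n)$ nested calls for each $k\le d$, so the recursion has depth $O(n^2)$. Each call uses polynomial space by Lemma \ref{bits}. Finally, $\varphi$ is a theorem iff every good $\Theta_0$-state contains it.
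\end{proof}

\subsection{Finite model property}

\begin{theorem}\label{small1}
If $\varphi$ is not a theorem of $\lo$, then it is refuted in an $\lo$-model with $2^{O(n)}$ worlds.
\end{theorem}
\begin{proof}
For each test formula $E$ over $\Theta_k$, take the poset of good $\Theta_k^E$-states under extension. Let $W_k$ be the disjoint union of these posets, which we call its \emph{components}. A variable is true at a state iff the state contains it. By Lemma \ref{bits}, $W_0,\dots,W_d$ have $2^{O(n)}$ elements in all.

By downward induction we build an $\lo$-model $\M_k$ on $W_k\cup\dots\cup W_d$ such that, for $s$ in the component of $E$ in $W_k$ and $A\in\Theta_k^E$,
\begin{equation}\label{truth}
s\Vdash A\quad\text{iff}\quad s\text{ contains }A .
\end{equation}
The theorem then follows from Corollary \ref{entail} with $k=0$. The propositional cases of (\ref{truth}) follow from (G1) and (G2), so only the modal cases need attention. For $k=d$ there are none, and we give every world the pair $(\Up(W_d),\emptyset)$.

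Suppose that $\M_{k+1}$ has been built. A test formula over $\Theta_{k+1}$ is valid in $\M_{k+1}$ iff it is a theorem. One direction is soundness, and the other follows from Corollary \ref{entail} and (\ref{truth}).

If $\lo$ has $\Cd$, we also need a world representing each state $t$ that occurs as a value $\sigma(B)$ in $W_k$. Fix a component of $W_{k+1}$. The theory $T_t$ is prime, so Lemma \ref{extend} gives a state $u(t)\succeq t$ in this component with $T_{u(t)}=T_t$. For $C\in\Theta_{k+1}$ we have $u(t)\Vdash C$ iff $C\in T_t$. For $I\subseteq\Theta_{k+1}$, we have $u(t)\Vdash\neg\bigwedge I$ iff no extension of $u(t)$ in the component contains all of $I$. By Lemmas \ref{slash} and \ref{extend}, this holds iff no prime theory includes $T_t\cup I$, that is, iff $\neg\bigwedge I\in T_t$.

Now let $s=(\Gamma,\sigma)\in W_k$. For $\D B\in\Gamma$ define a filter $\hat\tau_B$ of upsets of $\M_{k+1}$. If $\lo$ has $\Cd$, it consists of the upsets containing $u(\sigma(B))$, or of all upsets when $\sigma(B)=*$. If $\lo$ lacks $\Cd$, it is generated by the truth sets of the generators of $\tau_B$. Let $(\hat P_s,\hat Q_s)$ be generated by $\Pi_s$ and the $(B,\hat\tau_B)$, with formulas interpreted in $\M_{k+1}$. These pairs increase with $s$, and they satisfy the closure conditions by Lemma \ref{gen}.

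By the last two paragraphs and (\ref{principal}), questions (i) and (ii) over $\Theta_{k+1}$ have the same answers for $(\hat P_s,\hat Q_s)$ as for $(P_s,Q_s)$. By Lemma \ref{tests} and (G3), $(\hat P_s,\hat Q_s)$ is therefore an $\lo$-pair. For the same reason, if $\Box A\in\Theta_k$, then $[A]\in\hat P_s$ iff $A\in P_s$ iff $\Box A\in\Gamma$, and likewise for $\D$. Lemma \ref{stack} now gives $\M_k$.
\end{proof}

\section{Logics that have both $\Kd$ and $\Cd$}\label{wild}

In this section $\lo$ has $\Mb,\Md,\Kd$ and $\Cd$. Boxed formulas now pass into the witnesses of diamonds, so a choice can no longer be recorded inside the formula under the diamond. For $x$ a prime theory and $y$ a prime theory or $*$, write
\[x\mathrel Ry\quad\text{iff}\quad P_x\subseteq y\subseteq Q_x .\]
The following lemma is standard. It holds in every extension of $\lo$.

\begin{lemma}\label{lift}
Let $x\subseteq x'$ be prime theories.
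(a) If $\D B\in x$, then $x\mathrel Ry$ for some $y$ containing $B$.
(b) If $x\mathrel Ry$, then $x'\mathrel Ry'$ for some $y'\supseteq y$.
\end{lemma}
\begin{proof}
Let $z$ be a prime theory and $G\subseteq Q_z$ a theory. By $\Kd$ and $\Md$, the theory generated by $G\cup P_z$ is included in $Q_z$. By $\Md$ and $\Cd$, the complement of $Q_z$ is empty or an ideal. So $z\mathrel Ry''$ for some $y''\supseteq G$: take $*$ in the first case, and use the prime filter theorem in the second. For (a), take $z=x$ and let $G$ be generated by $B$. For (b), take $z=x'$ and $G=y$.
\end{proof}

\subsection{Finite model property}

A \emph{labelled forest} is a finite forest, with roots as minimal elements, in which each node $w$ carries a prime theory $x_w$ and $w\preceq v$ implies $x_w\subseteq x_v$. A prime theory is \emph{$A$-maximal} if it is maximal among the prime theories omitting $A$. By Zorn's lemma, every prime theory omitting $A$ has an $A$-maximal extension. Note that an $(A\imp B)$-maximal theory contains $A$ and omits $B$. A labelled forest is \emph{$\Theta$-saturated} if for every node $w$ and every $A\in\Theta\setminus x_w$ there is $v\succeq w$ such that $x_v$ is $A$-maximal.

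\begin{lemma}\label{sat}
A labelled forest with $N$ nodes can be extended to a $\Theta$-saturated one with at most $3^{|\Theta|}N$ nodes, by attaching a tree at each node.
\end{lemma}
\begin{proof}
For a prime theory $x$, let $U(x)$ be the set of formulas of $\Theta$ omitted by some prime theory properly including $x$. It suffices to build a saturated tree with root labelled $x$ and at most $3^r$ nodes, where $r=|U(x)|$. We use induction on $r$. If $A\in\Theta\setminus x$ is not in $U(x)$, then $x$ is $A$-maximal. So for $r=0$ a single node suffices.

Let $r>0$. For each $A\in U(x)$ choose an $A$-maximal theory properly including $x$. From these theories take a minimal subfamily $y_1,\dots,y_h$ such that every member of $U(x)$ is omitted by some $y_i$. By minimality, for each $j$ some $A_j\in U(x)$ is omitted by $y_j$ and by no other $y_i$. The set $U(y_i)\subseteq U(x)$ then contains no $A_j$ with $j\ne i$. Nor does it contain the formula for which $y_i$ was chosen. Hence $|U(y_i)|\le r-e$, where $e=\max(1,h-1)$.

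Place the trees for $y_1,\dots,y_h$ above a root labelled $x$. The result is saturated, since each member of $U(x)$ is omitted by some $y_i$ and so is dealt with in the tree of $y_i$. Its size is at most $1+h\,3^{r-e}\le1+2\cdot3^{r-1}\le3^r$.
\end{proof}

\begin{theorem}\label{small2}
If $\varphi$ is not a theorem of $\lo$, then it is refuted in an $\lo$-model with $2^{O(n)}$ worlds. Moreover, $\lo$ is in \coNE.
\end{theorem}
\begin{proof}
\emph{The forests.} We construct $\Theta_k$-saturated forests $W_k$ for $k\le d$. To obtain $W_0$, saturate a single node whose label omits $\varphi$.

Suppose that $W_k$ is given and $k<d$. A \emph{thread} from $w\in W_k$ is an increasing family $(y_v)_{v\succeq w}$ with $x_v\mathrel Ry_v$ for all $v$. Since $W_k$ is a forest, Lemma \ref{lift}(b) extends any $y_w$ with $x_w\mathrel Ry_w$ to a thread, one child at a time. When a child has the same label as its parent, we give it the same value.

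For each $B\in\Theta_{k+1}$ and each $w$ that is minimal among the nodes whose label contains $\D B$, choose a thread from $w$ with $B\in y_w$. For each chosen thread, make a copy of the tree $\{v\succeq w\mid y_v\ne*\}$ and label the copy of $v$ by $y_v$. Let $R(v)$ consist of all copies of $v$, together with $*$ if $y_v=*$ in some chosen thread. Next, for each $I\subseteq\Theta_{k+1}$ and $C\in\Theta_{k+1}$ such that $\bigwedge I\imp C$ is not a theorem, take an isolated node whose label includes $I$ and omits $C$. Let $W_{k+1}$ be obtained by saturating the disjoint union of the copied trees and the isolated nodes. Putting $x_*=*$, we have for $w\in W_k$:
\begin{itemize}
\item[(R1)] if $u\in R(w)$, then $x_w\mathrel Rx_u$;
\item[(R2)] if $u\in R(w)$ and $w\preceq w'$, then $*\in R(w')$, or $u\neq*$ and $u\preceq u'$ for some $u'\in R(w')$;
\item[(R3)] if $B\in\Theta_{k+1}$ and $\D B\in x_w$, then $B\in x_u$ for some $u\in R(w)$.
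\end{itemize}
Each node lies on at most one chosen thread for each $B$. So, with $m=|\Theta_{k+1}|$,
\[|W_{k+1}|\le3^m\big(m|W_k|+m2^m\big)\le2^{O(m)}|W_k| .\]
By (\ref{count}), the forests have $2^{O(n)}$ nodes in all.

\emph{The model.} A variable is true at $w$ iff it is in $x_w$. By downward induction we build an $\lo$-model $\M_k$ on $W_k\cup\dots\cup W_d$ such that $w\Vdash A$ iff $A\in x_w$, for all $w\in W_k$ and $A\in\Theta_k$. The propositional cases follow from saturation. For $k=d$ we use the pair $(\Up(W_d),\emptyset)$.

Let $k<d$ and $w\in W_k$. Interpret formulas in $\M_{k+1}$. Let $\tau_u$ be the filter of upsets containing $u$, and let $\tau_*$ consist of all upsets. Let $(\hat P_w,\hat Q_w)$ be generated by $\Pi_w=P_{x_w}\cap\Theta_{k+1}$ and the family $(\top,\tau_u)_{u\in R(w)}$. These pairs increase with $w$ by (R2). They satisfy the closure conditions by (R1) and Lemma \ref{gen}. For $C\in\Theta_{k+1}$ we have
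\begin{equation}\label{agree}
[C]\in\hat P_w\ \text{ iff }\ \Box C\in x_w,\qquad\qquad[C]\in\hat Q_w\ \text{ iff }\ \D C\in x_w .
\end{equation}
The second equivalence follows from (R1) and (R3). In the first, the direction from right to left is clear. Conversely, if $[\bigwedge I]\subseteq[C]$ for an allowed $I\subseteq\Pi_w$, then the isolated nodes ensure that $\bigwedge I\imp C$ is a theorem, so $\Box C\in x_w$.

Under the closure conditions for $\Mb$ and $\Kd$, any disjoint $a\in P$ and $b\in Q$ give $1\in P$ and $0\in Q$. So the conditions for $\str$, $\ngt$ and $\wa$ are equivalent, and every consistency condition depends only on which of $0,1$ belong to $P$ and to $Q$. Since $\bot,\top\in\Theta_{k+1}$, (\ref{agree}) shows that $(\hat P_w,\hat Q_w)$ is an $\lo$-pair. Lemma \ref{stack} now gives $\M_k$, and (\ref{agree}) gives the modal cases of the claim. The model $\M_0$ refutes $\varphi$.

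\emph{The algorithm.} To certify that $\varphi$ is not a theorem, guess forests $W_k$ of total size $2^{O(n)}$, a hereditary valuation, and sets $\Pi_w$ and $R(w)$. Check (R2), and that $\Pi_w$ increases with $w$. For $k=d,\dots,0$, compute the truth sets in $\M_k$ of $\bot$, $\top$ and all subformulas of $\varphi$. At each step check that the worlds in $R(w)$ force all of $\Pi_w$, and check the consistency conditions on $0$ and $1$. By Lemmas \ref{gen} and \ref{stack}, these checks guarantee that $\M_0$ is an $\lo$-model. Accept if it refutes $\varphi$. All this takes time $2^{O(n)}$.
\end{proof}

\subsection{The lower bound}

Let $\lo_0$ be the logic that has just $\Mb,\Md,\Kd,\Cd$. A \emph{product model} has worlds $(w,e)$, where $w$ ranges over a poset and $e$ over a classical Kripke frame. The order acts on the first coordinate, the valuation is hereditary, and $\Box$ and $\D$ are evaluated classically along the second coordinate. All principles of Figure \ref{fig} hold in product models, and so do all theorems of $\IK$.

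\begin{theorem}\label{hard}
Let $\Lambda$ be any set of formulas that includes $\lo_0$ and is valid in all product models. Then $\Lambda$ is \coNE-hard.
\end{theorem}
\begin{proof}
We use \emph{oracle-3-satisfiability}, which is \NE-complete (Babai, Fortnow and Lund \cite[Prop.~4.2]{BFL}). An instance is a Boolean formula $\theta$ in variables $u_1,\dots,u_m,t_1,t_2,t_3$, with three disjoint blocks $b_j=(b_{j1},\dots,b_{jr})$, $j=1,2,3$, singled out among the $u_i$. For $\varepsilon\in\{0,1\}^m$, let $\varepsilon(b_j)\in\{0,1\}^r$ be the value of the $j$-th block. A \emph{solution} is a function $O:\{0,1\}^r\to\{0,1\}$ such that
\[\theta\big(\varepsilon,O(\varepsilon(b_1)),O(\varepsilon(b_2)),O(\varepsilon(b_3))\big)\quad\text{is true for every }\varepsilon .\]
The question is whether a solution exists. We may assume that $r\ge1$ and that $\theta$ is in negation normal form.

Take fresh variables $q_0,\dots,q_m,p_1,\dots,p_r,c$, and put
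\[E_j=\bigwedge_{i=1}^r\big((p_i\land b_{ji})\lor(\neg p_i\land\neg b_{ji})\big).\]
Let $\chi$ be the conjunction of the following formulas:
\begin{enumerate}
\item $\Br_m$ and $\D^r\bot\imp q_m$;
\item $\Box^{i-1}(\D\Box^{r-i}p_i\land\D\Box^{r-i}\neg p_i)$ for $1\le i\le r$, and $\Box^r(c\lor\neg c)$;
\item $\bigwedge_{i\le m}(u_i\lor\neg u_i)\imp\theta$;
\item $u_i\imp\Box^ru_i$ and $\neg u_i\imp\Box^r\neg u_i$ for $1\le i\le m$;
\item $t_j\imp\Box^r(E_j\imp c)$ and $\neg t_j\imp\Box^r(E_j\imp\neg c)$ for $j=1,2,3$.
\end{enumerate}
It can be computed in polynomial time. We show that a solution exists iff $\chi\imp q_0\notin\Lambda$.

\emph{From a solution to a countermodel.} Let $O$ be a solution. Take the product of the poset of Lemma \ref{branch}(b) with the frame of binary words $e$ of length at most $r$, in which $e$ sees $e0$ and $e1$. The variables $u_i$ and $q_i$ depend on $w$ alone, as in that lemma. At $(w,e)$, let
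\begin{itemize}
\item $t_j$ be true iff $|w|=m$ and $O(w(b_j))=1$;
\item $p_i$ be true iff $|e|=r$ and $e_i=1$;
\item $c$ be true iff $|e|=r$ and $O(e)=1$.
\end{itemize}
The root does not force $q_0$. It forces (1), since $\D^r\bot$ is false everywhere, and it clearly forces (2) and (4). The antecedent of (3) holds only when $|w|=m$, and there $\theta$ holds because $O$ is a solution.

For (5), suppose that $t_j$ is forced at $w$, that $w\preceq w'$ and $|e|=r$, and that $(w',e)\Vdash E_j$. Extend $w'$ to a word $w''$ of length $m$. Then $w''(b_j)=e$ and $t_j$ is true at $w''$. So $O(e)=1$ and $(w',e)\Vdash c$. If instead $\neg t_j$ is forced at $w$, the same argument gives $O(e)=0$ and $(w',e)\Vdash\neg c$. Thus $\chi\imp q_0$ is refuted in a product model, and is not in $\Lambda$.

\emph{From a non-theorem to a solution.} Suppose that $\chi\imp q_0\notin\Lambda$. Then some prime $\lo_0$-theory $x$ contains $\chi$ and omits $q_0$. Apply Lemma \ref{branch}(a) in the Kripke model of prime theories. By (1), for every $\varepsilon$ there is a prime theory $x_\varepsilon\supseteq x$ that contains the literals describing $\varepsilon$ and omits $\D^r\bot$. In particular $x$ omits $\D^r\bot$. Observe that if $z\mathrel Rz'$ and $z$ omits $\D^{i+1}\bot$, then $z'$ omits $\D^i\bot$, and so is prime. All theories in the chains below are therefore prime.

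Let $e\in\{0,1\}^r$. Let $\lambda_i$ be $p_i$ if $e_i=1$, and $\neg p_i$ otherwise. By (2) and Lemma \ref{lift}(a), choose a chain
\[x=y_0^e\mathrel Ry_1^e\mathrel R\cdots\mathrel Ry_r^e\qquad\text{with }\Box^{r-i}\lambda_i\in y_i^e\text{ for }1\le i\le r .\]
Then $y_r^e$ contains $\lambda_1,\dots,\lambda_r$, and exactly one of $c$ and $\neg c$. Put $O(e)=1$ iff $c\in y_r^e$.

Fix $\varepsilon$ and $j$, and let $e=\varepsilon(b_j)$. By Lemma \ref{lift}(b) there is a chain $x_\varepsilon=z_0\mathrel R\cdots\mathrel Rz_r$ with $z_i\supseteq y_i^e$. By (4), $z_r$ contains the literals describing $\varepsilon$, and hence contains $E_j$. If $t_j\in x_\varepsilon$, then $c\in z_r$ by (5), so $\neg c\notin y_r^e$ and $O(e)=1$. Likewise, $\neg t_j\in x_\varepsilon$ implies $O(e)=0$.

Consequently, every literal in $x_\varepsilon$ over the variables of $\theta$ is true under the assignment given by $\varepsilon$ and the three values $O(\varepsilon(b_j))$. By (3), $\theta\in x_\varepsilon$. As $x_\varepsilon$ is prime and $\theta$ is built from literals by $\land$ and $\lor$, this assignment makes $\theta$ true. So $O$ is a solution.
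\end{proof}

\subsection{The logics $\FIK$ and $\IK$}

The logic $\FIK$ extends $\CCDL$ with $\Cd$ and the axiom
\[(\mathsf{wCD})\qquad\Box(A\lor B)\imp\big((\D A\imp\Box B)\imp\Box B\big).\]
It is included in $\IK$, and it is sound and complete for \emph{forward confluent} models \cite{BGGO}. These are Kripke models with a further relation $R$ such that $w\preceq w'$ and $w\mathrel Ru$ imply $w'\mathrel Ru'$ for some $u'\succeq u$. In them, $w\Vdash\D B$ iff some $R$-successor of $w$ forces $B$, and $w\Vdash\Box C$ iff all $R$-successors of all $v\succeq w$ force $C$.

\begin{theorem}\label{fik}
Every non-theorem of $\FIK$ of length $n$ is refuted in a forward confluent model with $2^{O(n)}$ worlds. $\FIK$ is \coNE-complete, and $\IK$ is \coNE-hard.
\end{theorem}
\begin{proof}
Hardness follows from Theorem \ref{hard}. The upper bound follows from the first claim, by guessing and checking a model. To prove that claim we work with $\FIK$-theories. By $\Nd$, the value $*$ never occurs.

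First, if $x$ is $\Box C$-maximal, then $x\mathrel Ry$ for some $y$ omitting $C$. Otherwise, by the prime filter theorem, the filter $P_x$ meets the ideal generated by $C$ and the complement of $Q_x$. So $\Box(A\lor C)\in x$ for some $A$ with $\D A\notin x$. By maximality, $\D A\imp\Box C\in x$. Then $\mathsf{wCD}$ gives $\Box C\in x$, a contradiction.

Now construct the forests as in Theorem \ref{small2}, with additional threads. For each $C\in\Theta_{k+1}$, and each $w\in W_k$ such that $x_w$ is $\Box C$-maximal and no node strictly below $w$ has the same label, choose a thread from $w$ with $C\notin y_w$. Two comparable nodes with $\Box C$-maximal labels have the same label. So each node lies on at most one new thread for each $C$, and the size bound is unaffected. Threads keep their value along nodes with equal labels. Hence every $v\in W_k$ with a $\Box C$-maximal label has some $u\in R(v)$ with $C\notin x_u$.

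Take the union of the forests, with $w\mathrel Ru$ iff $u\in R(w)$, and no $R$-successors for the nodes of $W_d$. This model is forward confluent by (R2). By induction on formulas, $w\Vdash A$ iff $A\in x_w$, for $w\in W_k$ and $A\in\Theta_k$. For $\D$ use (R1) and (R3). For $\Box$ use (R1), saturation and the previous paragraph.
\end{proof}

\section{The classification and its consequences}

Proposition \ref{low} and Theorems \ref{pspace}, \ref{small1}, \ref{small2} and \ref{hard} together give the main result.

\begin{theorem}\label{main}
Let $\lo\in\F$.
\begin{itemize}
\item[(a)] Every non-theorem of $\lo$ of length $n$ is refuted in an $\lo$-model with $2^{O(n)}$ worlds. The bound cannot be lowered to $2^{o(n)}$.
\item[(b)] If $\lo$ has both $\Kd$ and $\Cd$, then it is \coNE-complete. Otherwise it is \PS-complete.
\end{itemize}
\end{theorem}

With Proposition \ref{cinm} we obtain the following.

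\begin{corollary}\label{cor}
All 36 logics of \cite{DGO} are \PS-complete, and refute each non-theorem of length $n$ in a CINM with $2^{O(n)}$ worlds. The same holds for their extensions with $\Cd$. The logics $\CK+\Cd$ and $\CCDL+\Cd$ have CINM countermodels of the same size, and are \coNE-complete.
\end{corollary}

\begin{remark}\label{gap}
In the preprint version of \cite{DGO}, the calculi for $\mathsf{IE_2}+\Cb$ and for its extensions with $\Nd$ and $\Nb$ contain a rule that infers $\Box A_1,\dots,\Box A_k,\D B\Rightarrow C$ from $A_1,\dots,A_k,B\Rightarrow{}$ and all the sequents $\neg A_i\Rightarrow B$. This rule derives
\[\neg\big(\Box p\land\Box q\land\D(\neg p\lor\neg q)\big),\]
which is not a theorem of these Hilbert systems. Indeed, let $B=\neg p\lor\neg q$. For each $A\in\{p,q,p\land q,\top\}$, $\IPL$ proves neither that $B$ is equivalent to $\neg A$ nor that $A$ is equivalent to $\neg B$. Take a Kripke model refuting these eight equivalences, and give every world the pair $P=\{[p],[q],[p\land q],W\}$, $Q=\{[B]\}$. It satisfies the conditions for $\ngt,\Cb,\Nb,\Nd$ and refutes the formula. So the proof of decidability by these calculi does not apply to the three Hilbert systems. Corollary \ref{cor} does.
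\end{remark}

If we ask only for finite models, and leave out $\Cd$, the list of axioms can be enlarged considerably. Call a scheme \emph{Horn} if it has the form $\alpha_1\land\dots\land\alpha_r\imp\alpha_0$ with $r\ge0$, where each $\alpha_i$ is $t$, $\Box t$ or $\D t$ for some $t$ built from variables by $\land,\imp,\bot$. All principles of Figure \ref{fig} other than $\Cd$ are equivalent to Horn schemes: use $\D(A\land B)\imp\D A$ for $\Md$, and $\neg(\Box A\land\D(B\land\neg A))$ for $\str$. So are $\Kb$, that is $\Box(A\imp B)\land\Box A\imp\Box B$, and the axioms $\Box A\imp A$, $A\imp\D A$ and $\Box A\imp\D A$. The next proof adapts McKay's use \cite{McKay} of Diego's theorem \cite{Diego} that finitely generated implicative semilattices are finite.

\begin{proposition}\label{horn}
Every extension of $\IPL+\mathsf E_\Box+\mathsf E_\D$ by finitely many Horn schemes has the finite model property and is decidable. Both claims fail if $\lor$ is also allowed in the terms $t$.
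\end{proposition}
\begin{proof}
Let $\varphi$ be a non-theorem. Let $S$ be the closure in $\A$ of $\bot$ and the subformulas of $\varphi$ under $\land$ and $\imp$. By Diego's theorem $S$ is finite, so it is a Heyting algebra. Its join $\sqcup$ agrees with $\lor$ whenever the latter lies in $S$. For $c\in\A$ put $c^\circ=\bigsqcup\{s\in S\mid s\le c\}$. Then $c^\circ=c$ for $c\in S$. By distributivity of $S$, $c_1\land\dots\land c_r\le c_0$ implies $c_1^\circ\land\dots\land c_r^\circ\le c_0^\circ$. So $S$, with the operations $a\mapsto(\Box a)^\circ$ and $a\mapsto(\D a)^\circ$, validates the schemes. Subformulas of $\varphi$ keep their values, so $S$ refutes $\varphi$. Representing $S$ as $\Up(W)$, with $P_w$ and $Q_w$ read off from the two operations, gives a finite model whose frame validates the logic. Decidability follows by enumerating derivations and finite algebras.

For the second claim, let $\mathsf S$ be a finitely axiomatised undecidable superintuitionistic logic (Shehtman; see \cite[Ch.~16]{CZ}). Take as modal axioms $\Kb$ and the schemes $\Box\psi$, where $\psi$ is an axiom of $\mathsf S$, including those of $\IPL$. If $A\in\mathsf S$, then $\Box A$ is derivable. The converse holds for non-modal $A$: on the free Heyting algebra, let $\Box$ be the characteristic function of $\mathsf S$ and let $\D$ be constantly $0$. So this logic is undecidable, and being finitely axiomatised it lacks the finite model property.
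\end{proof}

\section{Conclusion and further work}

We have determined the exact complexity, and the size of countermodels up to a constant in the exponent, for every logic in $\F$ and for $\FIK$. Within $\F$, the only source of complexity beyond that of intuitionistic logic is the combination of $\Kd$ with $\Cd$.

Several questions remain. For the logics of Proposition \ref{horn} that lie outside $\F$ we prove decidability, but no complexity bound. They include the logics with $\Kb$ or $\Kd$ but without monotonicity, those with only one half of $\ngt$, and those with the axioms $\mathsf T$ or $\mathsf D$. We have not treated their extensions with $\Cd$, nor iterative axioms such as $\mathsf 4$ and $\mathsf 5$. Finally, for $\IK$ we have only a lower bound. The forests of Section \ref{wild} need not be backward confluent, and we do not know whether $\IK$ is in \coNE.

\end{document}
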